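\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Energy concentration for a semilinear Skyrme model]{Flux decay and
energy concentration for a semilinear Skyrme model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{35L71, 81T13}
\keywords{wave maps; Skyrme model; concentration of energy}

\begin{abstract}
Geba and Rajeev state that the energy of an equivariant solution of the
Adkins--Nappi model does not concentrate at a first singularity. We do not
prove this at full strength, and we show that the last step of their argument
assumes the conclusion. We give a short proof that the concentrated energy is
at most $C\liminf_{T\to0}F(T)^3/T^4$, where $F(T)$ is the flux through the
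light cone within time $T$ of its vertex. We also prove nonconcentration when
the field is $O(T^\alpha)$ for some $\alpha>1/6$. Both criteria are much weaker
than the scale-invariant bounds.
\end{abstract}

\maketitle

\section{Introduction}

At low energies, pions are described by a wave map from Minkowski space into
$\mathbb S^3$, and nucleons by configurations of nonzero degree. Such a
configuration lowers its energy by shrinking, and smooth solutions can
collapse in finite time \cite{Sha}. Skyrme \cite{Sk} opposed the collapse with
a quartic term, which makes the equations quasilinear. Adkins and Nappi
\cite{AN} obtained a repulsion by coupling the pions to the $\omega$ meson
instead. In the massless equivariant case their model is a single semilinear
wave equation.

The repulsion does not make this equation subcritical. At small scales it
behaves like the radial defocusing quintic wave equation in five space
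dimensions, which is energy supercritical; see Lawrie \cite{L}. A defocusing
sign alone is no protection: in dimensions seven and higher, Cadiot, Ionescu,
and Palasek \cite{CIP} have constructed smooth real solutions of the quintic
equation that blow up.

It is therefore natural to ask how much energy a singularity can carry. Geba
and Rajeev \cite{GR1} proved that the field stays continuous, and that all of
the energy disperses except possibly for one null derivative near the light
cone. In \cite[Theorem 2.1]{GR2} they state that this last part disperses too.

Our aim was a simpler proof of that statement, and \emph{we fall short of it}.
The argument of \cite{GR2} drops a boundary term which is at least half of the
concentrated energy (Remark \ref{gap}). We have found neither a repair for
general solutions nor a counterexample. What we prove, from one pair of
identities, is a quantitative form of the estimate of \cite{GR1}, an
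unconditional bound for the concentrated energy, and nonconcentration under
either of two decay conditions. No result from the literature is used in the
proofs.

\section{Main results}

For an equivariant field, the polar angle $u=u(t,r)$ satisfies $u(t,0)=0$ and
\begin{equation}\label{main}
u_{tt}-u_{rr}-\frac2r u_r+\frac{\sin2u}{r^2}
+\frac{(u-\sin u\cos u)(1-\cos2u)}{r^4}=0 .
\end{equation}
We place the possible singularity at the origin and reverse time. Thus $u$ is
any smooth solution of \eqref{main}, with $u(t,0)=0$, in
\[
\Omega=\{(t,r):\ 0\le r\le t,\ \ 0<t\le t_*\},
\]
and nothing is assumed at the vertex. We may take $t_*\le1/4$. Put
\[
u_\pm=u_t\pm u_r,\qquad h(u)=u-\sin u\cos u,\qquad
P=\sin^2u+\frac{h(u)^2}{2r^2}.
\]
The local energy is
\[
E(T)=\int_0^T e(T,r)\,dr,\qquad e=\frac{r^2}{4}\,(u_+^2+u_-^2)+P .
\]
Since $\partial_te=\partial_r(r^2u_tu_r)$, the function $E$ is nondecreasing,
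the limit $E_0=E(0+)$ exists, and
\begin{equation}\label{flux}
F(T):=E(T)-E_0=\int_0^T\Big(\frac{r^2}{2}u_+^2+P\Big)(t,t)\,dt
\end{equation}
tends to zero with $T$. The statement of \cite[Theorem 2.1]{GR2} is that
$E_0=0$ always. Our result is

\begin{theorem}\label{thm}
There is an absolute constant $C$ such that every solution as above has the
following properties.
\begin{enumerate}
\item[(i)] For $0<T\le t_*$,
\begin{equation}\label{weighted}
\int_0^T\Big[r^2u_+^2+\Big(1-\frac rT\Big)r^2u_-^2+P\Big](T,r)\,dr
\le 32\,F(T).
\end{equation}
Moreover, $u(t,r)\to0$ as $(t,r)\to(0,0)$ in $\Omega$.
\item[(ii)] The concentrated energy obeys
\begin{equation}\label{bound}
E_0\le C\,\liminf_{T\to0+}\frac{F(T)^3}{T^4}.
\end{equation}
In particular, $E_0=0$ if $F(T_n)=o(T_n^{4/3})$ along one sequence $T_n\to0$.
\item[(iii)] Let $m(t)=\max_{t/2\le r\le t}|u(t,r)|$. Then $E_0=0$ if
\begin{equation}\label{dini}
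\int_0^{t_*}\frac{m(t)^6}{t^2}\,dt<\infty ,
\end{equation}
and in particular if $m(t)=O(t^\alpha)$ for some $\alpha>1/6$.
\end{enumerate}
\end{theorem}

Part (i), without the rate, is the result of \cite{GR1}. We have not found
parts (ii) and (iii) in the literature.

\begin{remark}
For small $u$, the nonlinear terms of \eqref{main} are approximated by
$2u/r^2+4u^5/(3r^4)$. The resulting equation is invariant under
$u\mapsto\lambda^{1/2}u(t/\lambda,r/\lambda)$, so the scale-invariant rates
are $F(T)\approx T^2$ and $m(t)\approx t^{1/2}$. Each is well within the range
of Theorem \ref{thm}. Also, by (i) and \eqref{flux}, the integral in
\eqref{dini} is always finite if $m(t)$ is replaced by $|u(t,t)|$.
\end{remark}

\begin{remark}\label{gap}
We locate the gap in \cite{GR2}, referring to the arXiv version. At the end of
Section 4 of that paper, two multiplier identities are integrated over the
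region between the cones $t-r=0$ and $t-r=2t_0$. The singular point lies on the
boundary of this region, so one must cut along $t+r=2s$ and let $s\to0$.

For the first multiplier, $u_++u/r$, the term on the cut contains only $P$,
and it is shown there to tend to zero. The second multiplier,
$u_t+\frac12u_r+\frac{u}{2r}$, is said to be handled similarly. However, by the
formula for $H$ at the start of that section, its term on the cut is
\[
\int_0^s\Big(\frac{r^2}{4}u_-^2+\frac32P\Big)(2s-r,r)\,dr
\ \ge\ \frac12\int_0^s\Big(\frac{r^2}{2}u_-^2+P\Big)(2s-r,r)\,dr
=\frac{E(s)}2 ,
\]
where the equality is conservation of energy. This term can be discarded only
if $E_0=0$, which is the assertion to be proved.
\end{remark}

Our method is to split the energy of $v=ru$ into an inward and an outward part,
which exchange energy through the integrand of Morawetz's inequality \cite{M}.
This splitting and its weighted versions are due to Shen \cite{S1,S2}, who
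used them for power nonlinearities. The inward identity corresponds to the
multiplier $u_++u/r$ of \cite{GR2}. The idea of detecting $E_0$ by the flux
through nearby interior cones is taken from \cite{GR2}, where it is credited to
Grillakis \cite{G}. Part (ii) is similar in spirit to the theorem of Jendrej,
Yin, and Zhao \cite{JYZ} that regular radiation excludes blow-up for critical
equivariant wave maps.

Part (ii) comes from comparing two lengths. By (i), concentrated energy lies
within distance about $TF(T)$ of the cone at time $T$. On the other hand, the
potential is too weak to release energy from a layer much thinner than
$T^{7/3}$, and at a fixed positive time very thin layers hold almost none.

\section{Notation, multipliers, and first estimates}

We write $A\lesssim B$ if $A\le CB$ with an absolute constant $C$. Let
$\partial_\pm=\partial_t\pm\partial_r$ and
\[
v=ru,\qquad v_\pm=\partial_\pm v=ru_\pm\pm u,\qquad
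e_\pm=\frac12v_\pm^2+P,\qquad Q=\frac{uP_u}{r}+\frac{h^2}{r^3},
\]
where $P_u=\sin2u+hh'/r^2$. The function $h$ is odd and increasing, with
$h'=2\sin^2u$. Integrating $h'(u)\le2u^2$ and $h'(2u)\le4h'(u)$ gives
\begin{equation}\label{h}
|h(u)|\le\frac23|u|^3,\qquad |h(2u)|\le8|h(u)| .
\end{equation}
The next inequalities require no smallness of $u$.

\begin{prop}
For $0<r\le1/4$ and all real $u$,
\begin{equation}\label{sign}
u^2\le2P,\qquad P\le rQ .
\end{equation}
\end{prop}

\begin{proof}
Since $uhh'\ge0$, we have $rQ-P\ge u\sin2u-\sin^2u+h^2/(2r^2)$. If $|u|\le1$,
then $2\sin^2u\ge u^2$, and $u\sin2u\ge\sin^2u$ because $\cos u>1/2$. If
$|u|\ge1$, then $|h|\ge|u|/2$, so $h^2/(2r^2)\ge2u^2\ge|u|+1$. Both claims
follow in each case.
\end{proof}

The first inequality in \eqref{sign} lets us pass between $u$ and $v$:
\begin{equation}\label{compare}
r^2u_\pm^2\le4e_\pm,\qquad v_\pm^2\le2r^2u_\pm^2+4P,\qquad
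e_\pm\le4e,\qquad e\le2e_++e_- .
\end{equation}
Consequently, the quantities
\[
I_\pm(t)=\int_0^te_\pm(t,r)\,dr,\qquad G(T)=\int_0^Tv_+^2(t,t)\,dt
\]
satisfy $I_\pm\le4E(t_*)$ and $G\le4F$.

Equation \eqref{main} reads $\partial_+\partial_-v=-P_u/r$. Therefore
$\partial_\mp(v_\pm^2/2)=-P_u(u_\pm\pm u/r)$, while the chain rule gives
$\partial_\pm P=P_uu_\pm\mp h^2/r^3$. Adding, we obtain
\begin{equation}\label{null}
\partial_\mp\Big(\frac12v_\pm^2\Big)+\partial_\pm P=\mp Q,
\quad\text{that is,}\quad
\partial_te_\pm\mp\partial_r\Big(\frac12v_\pm^2-P\Big)=\mp Q .
\end{equation}
Let $\varphi$ be continuous and piecewise linear. We multiply \eqref{null} by
$\varphi(t\pm r)$ and integrate over $0\le r\le t$. The axis contributes
nothing, because $v_\pm$, $P$, and $Q$ are $O(r)$ there, locally uniformly in
$t>0$. The result is
\begin{align}
\frac d{dt}\int_0^t\varphi(t+r)\,e_+\,dr
&=\varphi(2t)\,v_+^2(t,t)
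+\int_0^t\big[2\varphi'(t+r)P-\varphi(t+r)Q\big]\,dr,\label{in}\\
\frac d{dt}\int_0^t\varphi(t-r)\,e_-\,dr
&=2\varphi(0)\,P(t,t)
+\int_0^t\big[2\varphi'(t-r)P+\varphi(t-r)Q\big]\,dr.\label{out}
\end{align}

\section{Local energy arguments}

We begin with the weights $\varphi(s)=s$ and $\varphi(s)=1$.

\begin{prop}
For $0<T\le t_*$,
\begin{equation}\label{decay}
I_+(T)+\int_0^T\frac{T-r}{2T}\,e_-(T,r)\,dr\le G(T)\le4F(T).
\end{equation}
\end{prop}

\begin{proof}
For $\varphi(s)=s$, the integrals differentiated in \eqref{in} and \eqref{out}
tend to zero with $t$, since $I_\pm$ are bounded. The bracket in \eqref{in} is
$2P-(t+r)Q$, which is nonpositive by \eqref{sign}. Hence $TI_+(T)\le2TG(T)$,
and so $I_+(0+)=0$. Now \eqref{in} with $\varphi=1$ gives
\[
I_+(T)+\int_0^T\!\!\int_0^tQ\,dr\,dt=G(T).
\]
For $\varphi(s)=s$ and $t\le T$, the bracket in \eqref{out} is
$2P+(t-r)Q\le2TQ$. Thus the second term in \eqref{decay} is at most this double
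integral.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm}\,(i)]
Estimate \eqref{weighted} follows from \eqref{decay} and \eqref{compare}. For
continuity we argue as in \cite{GR1}: by the Cauchy--Schwarz inequality,
\[
\frac12(u^2-\sin^2u)(t,r)=\int_0^rh(u)\,u_r\,dr'
\le2\sqrt{I_+(t)E(t)}\longrightarrow0\qquad(t\to0).
\]
The left side is an even, strictly increasing function of $|u|$ that vanishes
at $u=0$, so $u\to0$ uniformly in $r$.
\end{proof}

To reach the outward energy near the cone, we use the weight
$\varphi_\epsilon(s)=\max\{1-s/\epsilon,0\}$ and set
\[
L_\epsilon(t)=\int_0^t\varphi_\epsilon(t-r)\,e_-(t,r)\,dr .
\]
For fixed $S>0$, smoothness of $u(S,\cdot)$ and $u_t(S,\cdot)$ gives
$L_\epsilon(S)\to0$ as $\epsilon\to0$.

\begin{prop}
For $0<2\epsilon\le T\le S\le t_*$,
\begin{equation}\label{key}
E_0\le8\Big(1+\frac T\epsilon\Big)F(T)+L_\epsilon(S)
+\frac2\epsilon\int_T^S\!\!\int_{t-\epsilon}^tP\,dr\,dt .
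\end{equation}
\end{prop}

\begin{proof}
Since $1\le s/\epsilon+\varphi_\epsilon(s)$, we get from \eqref{compare} and
\eqref{decay}
\[
E_0\le2I_+(T)+I_-(T)\le8F(T)+\frac{8T}{\epsilon}F(T)+L_\epsilon(T).
\]
Since $P,Q\ge0$, identity \eqref{out} gives
$L_\epsilon'(t)\ge-\frac2\epsilon\int_{t-\epsilon}^tP\,dr$ for $t\ge T$.
Integrating this from $T$ to $S$ finishes the proof.
\end{proof}

It remains to bound $P$ in the layer occurring in \eqref{key}, where
$r\ge t/2$.

\begin{proof}[Proof of Theorem \ref{thm}\,(iii)]
By \eqref{h}, we have $P\le m^2+m^6/t^2$ in the layer. Taking $T=2\epsilon$ in
\eqref{key} and letting $\epsilon\to0$ yields
\[
E_0\le2\int_0^S\Big(m(t)^2+\frac{m(t)^6}{t^2}\Big)\,dt .
\]
By (i) and \eqref{dini}, the right side tends to zero with $S$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm}\,(ii)]
In the layer, the Cauchy--Schwarz inequality gives
\[
|u(t,r)-u(t,t)|^2\le\epsilon\int_{t-\epsilon}^tu_r^2\,dr'
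\le\frac{8\epsilon E(S)}{t^2}=:\beta^2,
\]
so $|u(t,r)|\le2\max\{|u(t,t)|,\beta\}$. Using the monotonicity of $h$,
\eqref{h}, and $u(t,t)^2\le2P(t,t)$, we find
\[
P(t,r)\lesssim P(t,t)+\beta^2+\frac{\beta^6}{t^2}
\lesssim P(t,t)+\frac{\epsilon E(S)}{t^2}+\frac{\epsilon^3E(S)^3}{t^8}.
\]
By \eqref{flux}, the last term of \eqref{key} is therefore at most
\[
C_1\Big(F(S)+\frac{\epsilon E(S)}{T}+\frac{\epsilon^3E(S)^3}{T^7}\Big),
\]
with $C_1$ an absolute constant.

Let $\ell=\liminf_{T\to0}F(T)/T^{4/3}$. We may assume $\ell<\infty$ and
$E_0>0$. Fix $\theta>0$ and take $\epsilon=\theta T^{7/3}$, so that
$2\epsilon\le T$ for small $T$. In \eqref{key}, let $T\to0$ along a sequence
realizing $\ell$, and then let $S\to0$. This gives
\[
E_0\le\frac{8\ell}{\theta}+C_1\theta^3E_0^3 .
\]
The choice $\theta=(2C_1E_0^2)^{-1/3}$ leads to $E_0\le2\cdot16^3C_1\ell^3$,
which is \eqref{bound}.
\end{proof}

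We close with an indication of what an unconditional proof would need. Up to
terms in $u^2$, the two multipliers of Remark \ref{gap} produce linear
combinations of the identities \eqref{null}. These identities and positivity
do not by themselves exclude concentration. In the example below we impose
$Q=8P/r$, the relation satisfied by the quintic model potential
$P=2u^6/(9r^2)$.

\begin{prop}\label{example}
Let $t_*=1/8$. There are smooth nonnegative functions $a,b,P$ on $\Omega$,
vanishing near the axis, such that
\[
\partial_+a+\partial_-P=\frac{8P}r,\qquad
\partial_-b+\partial_+P=-\frac{8P}r,
\]
the function $b$ is bounded, $P=0$ on $r=t$, and
$\int_0^ta(t,r)\,dr\to1$ as $t\to0$.
\end{prop}

\begin{proof}
Let $\xi=t-r$ and $\eta=t+r\le1/4$. Choose $\chi\in C_c^\infty(1,2)$ with
$\chi\ge0$ and $\int\chi=1$, and put
\[
a=\frac{\chi(\xi/\eta^2)}{\eta^2(1-\xi/\eta)^{16}},\qquad
P=\frac{2\xi}{\eta}\,a,\qquad
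b=\frac{2\xi}{\eta}\,P
+\int_\xi^\eta\frac{9\eta+15\zeta}{\eta(\eta-\zeta)}\,P(\zeta,\eta)\,d\zeta .
\]
All three vanish for $\xi\ge2\eta^2$, and hence for $\xi\ge\eta/2$. The field
$\partial_\eta+(2\xi/\eta)\partial_\xi$ annihilates $\xi/\eta^2$, from which
\[
a_\eta+P_\xi=\frac{8P}{\eta-\xi},\qquad
P_\eta+\Big(\frac{2\xi}{\eta}P\Big)_\xi
=\frac{\eta+15\xi}{\eta(\eta-\xi)}\,P .
\]
The second relation gives $b_\xi+P_\eta=-8P/(\eta-\xi)$. As
$\partial_+=2\partial_\eta$, $\partial_-=2\partial_\xi$, and $\eta-\xi=2r$,
both equations hold. Next, $P=O(1/\eta)$ is supported in
$\eta^2<\xi<2\eta^2$, so $b$ is bounded. Finally, the substitution
$y=\xi/\eta^2$ at fixed $t$ gives
\[
\int_0^ta\,dr=\int\frac{\chi(y)\,dy}{(1-\xi/\eta)^{16}(1+2\xi/\eta)}
\longrightarrow1,
\]
because $\xi/\eta\le4t$ on the support of $\chi$.
\end{proof}

Here $a$ and $b$ stand for $v_-^2/2$ and $v_+^2/2$. The flux is of order $T$,
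and the size of $P$ corresponds to $m(t)\approx t^{1/6}$, so neither criterion
of Theorem \ref{thm} is met. We do not claim that these densities come from a
solution of \eqref{main}, and they are not a counterexample to
\cite[Theorem 2.1]{GR2}. The case we leave open is that of solutions for which
$F(T)\ge cT^{4/3}$ for some $c>0$ and all small $T$, and \eqref{dini} fails.

\begin{thebibliography}{99}

\bibitem{AN} G. S. Adkins and C. R. Nappi, \emph{Stabilization of chiral
solitons via vector mesons}, Phys. Lett. B \textbf{137} (1984), 251--256.

\bibitem{CIP} M. Cadiot, A. D. Ionescu, and S. Palasek, \emph{Finite-time
blow-up for the real-valued defocusing energy-supercritical NLW},
arXiv:2610.06678.

\bibitem{GR1} D.-A. Geba and S. G. Rajeev, \emph{A continuity argument for a
semilinear Skyrme model}, Electron. J. Differential Equations (2010), no. 86,
1--9.

\bibitem{GR2} D.-A. Geba and S. G. Rajeev, \emph{Nonconcentration of energy
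for a semilinear Skyrme model}, arXiv:1006.3470.

\bibitem{G} M. Grillakis, \emph{Classical solutions for the equivariant wave
map in $1+2$ dimensions}, preprint, 1991.

\bibitem{JYZ} J. Jendrej, Y. Yin, and L. Zhao, \emph{Nonexistence of blow-up
solutions with smooth radiation for energy-critical equivariant wave maps},
arXiv:2607.04952.

\bibitem{L} A. Lawrie, \emph{Conditional global existence and scattering for a
semi-linear Skyrme equation with large data}, arXiv:1311.0901.

\bibitem{M} C. S. Morawetz, \emph{Time decay for the nonlinear Klein--Gordon
equation}, Proc. Roy. Soc. London Ser. A \textbf{306} (1968), 291--296.

\bibitem{Sha} J. Shatah, \emph{Weak solutions and development of singularities
of the $SU(2)$ $\sigma$-model}, Comm. Pure Appl. Math. \textbf{41} (1988),
459--469.

\bibitem{S1} R. Shen, \emph{Energy distribution of radial solutions to energy
subcritical wave equation with an application on scattering theory},
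arXiv:1808.08656.

\bibitem{S2} R. Shen, \emph{Scattering of solutions to NLW by inward energy
decay}, arXiv:1909.01881.

\bibitem{Sk} T. H. R. Skyrme, \emph{A non-linear field theory}, Proc. Roy.
Soc. London Ser. A \textbf{260} (1961), 127--138.

\end{thebibliography}

\end{document}
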